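# Rapidly rotating shallow water over large topography: the sharp condition for uniform estimates, and the formation of vortex sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rotating shallow-water system over an arbitrary smooth bottom. The Rossby number $\varepsilon$, the deformation radius $\delta$ and the amplitude $\beta$ of the bottom are independent parameters. For every non-flat bottom, we prove that uniform Sobolev estimates hold if and only if $\beta\min(1,\delta^2)/\varepsilon$ remains bounded. This answers a question of Duchêne, Duran and Msheik. Beyond the threshold, well-prepared solutions still have a uniform lifespan and a uniform Lipschitz bound, and they converge strongly. For ill-prepared data the loss of regularity is generic: over a bottom with a saddle, the time averages of solutions issued from a fixed smooth datum converge to a vortex sheet.

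## 1. Introduction

### 1.1 Presentation

This work concerns the rotating shallow-water system with bottom topography,

$$
\begin{cases}
\partial_t\eta+\frac\delta\varepsilon\nabla\cdot(h_bu)+\nabla\cdot(\eta u)=0,\\[2pt]
\partial_tu+(u\cdot\nabla)u+\frac\delta\varepsilon\nabla\eta+\frac1\varepsilon u^\perp=0,
\end{cases}\tag{1.1}
$$

on $\mathbb D=\mathbb R^2$ or $\mathbb T^2$. Here $h_b=1-\beta b$ is the depth at rest and $h=h_b+\frac\varepsilon\delta\eta$ is the total depth. We fix $b\in H^\infty(\mathbb D)$ with $\sup b<1$, and allow all parameters
$$0<\varepsilon\le\delta<\infty,\qquad 0<\beta\le1 .$$
The Rossby number is $\varepsilon$ and the Froude number is $\varepsilon/\delta$.

Solutions are known to be bounded uniformly in the stiff parameters in two situations: when the bottom is flat [11, 14], and when the Coriolis force is removed, by a theorem of Bresch and Métivier [2]. Duchêne, Duran and Msheik [9, §6.1] treat well-prepared data for a model in which the stiff term $\frac{\delta\beta}{\varepsilon}u\cdot\nabla b$ is deleted. They leave open the uniform control of solutions to the full system (1.1). They expect the analysis of [2] to extend when $\delta\gtrsim1$, and they single out $\delta\ll1$ as requiring a different approach.

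We determine exactly when uniform Sobolev estimates hold. The answer involves the two quantities
$$\ell=\sqrt{\varepsilon/\beta},\qquad \mu=\frac{\min(1,\delta)^2}{\ell^2}.$$
The length $\ell$ is the topographic analogue of the Rhines scale [17]. Uniform estimates hold if and only if $\mu$ is bounded. For a bottom of order one and $\varepsilon\to0$, they therefore hold without any preparation when $\delta\lesssim\sqrt\varepsilon$. They fail in every other regime, including $\delta\gtrsim1$.

### 1.2 Outline

The results are stated in Section 1.3 and compared with the literature in Section 1.4. Section 1.5 describes the mechanism behind them. Section 2 constructs two elliptic operators that almost commute with the stiff operator. They yield a stability estimate in Section 3, and the positive results follow in Section 4. Section 5 proves that the condition on $\mu$ is necessary, and Section 6 treats vortex sheets. Standard tools and notations are gathered in the appendices.

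### 1.3 Main results

With $U=(\eta,u)$, system (1.1) reads $\partial_tU+\frac1\varepsilon\mathscr LU+\mathscr B(U)U=0$, where
$$\mathscr LU=\big(\delta\nabla\cdot(h_bu),\ \delta\nabla\eta+u^\perp\big),\qquad \mathscr B(U)(\zeta,v)=\big(u\cdot\nabla\zeta+\eta\nabla\cdot v,\ (u\cdot\nabla)v\big).$$
On its maximal domain in $L^2$, the operator $\mathscr L$ is skew-adjoint for
$$\langle(\eta,u),(\zeta,v)\rangle=\int\eta\bar\zeta+h_b\,u\cdot\bar v .$$
Put $X=\nabla^\perp b$. Since $\nabla\cdot(h_b\nabla^\perp\phi)=\beta X\cdot\nabla\phi$, the kernel consists of the geostrophic flows along isobaths:
$$\operatorname{Ker}\mathscr L=\{(\phi,\delta\nabla^\perp\phi):\phi\in\mathcal K\},\qquad \mathcal K=\{\phi\in H^1: X\cdot\nabla\phi=0\}.$$
We write $\Pi$ for the orthogonal projection onto this kernel.

For $s>2$ and $\lambda\in(0,1]$ we use the norms $|U|_{s,\lambda}=|U|_{L^2}+\lambda^s|U|_{H^s}$. They satisfy
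$$\lambda^2|U|_{W^{1,\infty}}\lesssim|U|_{s,\lambda},\qquad \lambda^r|U|_{H^r}\lesssim|U|_{s,\lambda}\quad(0\le r\le s).\tag{1.2}$$
The non-cavitation condition, for a given $h_\star\in(0,1)$, is
$$h_\star\le h_b+\tfrac\varepsilon\delta\eta\le 1/h_\star.\tag{1.3}$$

**Theorem 1.1 (Well-posedness).** *Let $s>2$. There exist $c,C>0$, depending only on $s,h_\star,b$, with the following property. For all parameters, all $\lambda\in(0,1]$ and all $U_0\in H^s$ satisfying (1.3), the solution to (1.1) with datum $U_0$ exists and satisfies*
$$|U(t)|_{s,\lambda}\le C|U_0|_{s,\lambda}\qquad\text{for}\quad |t|\le c\Big(\frac{|U_0|_{s,\lambda}}{\lambda^2}+\frac{\min(\lambda,\delta)^2}{\ell^2}\Big)^{-1}.$$
*In particular, $|U(t)|_{H^s}\lesssim|U_0|_{H^s}$ on a time interval of size $(|U_0|_{H^s}+\mu)^{-1}$.*

The time $1/\mu$ cannot be improved, whatever the shape of the bottom.

**Theorem 1.2 (Norm inflation).** *Let $b$ be non-constant and $s>2$. Consider any sequence of parameters and any times $T_n\in(0,1]$ such that $\mu_nT_n\to\infty$. There exist data $U_{0,n}\in C_c^\infty(\mathbb D)$ whose solutions $U_n$ exist on $[0,T_n]$ and satisfy*
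$$|U_{0,n}|_{H^s}\to0,\qquad |U_n(T_n)|_{H^s}\to\infty .$$

The two theorems together give our main statement.

**Corollary 1.3 (Sharp criterion).** *Let $b$ be non-constant, let $s>2$, and let $\mathcal S$ be any set of parameters. The following are equivalent.*

1. *There exist $M,T,C>0$ such that, for all $(\varepsilon,\delta,\beta)\in\mathcal S$ and $|U_0|_{H^s}\le M$, the solution exists on $[0,T]$ and satisfies $|U(t)|_{H^s}\le C$.*
2. *$\sup_{\mathcal S}\beta\min(1,\delta^2)/\varepsilon<\infty$.*

In the rotation-dominated part of this range we identify the limit for ill-prepared data. We identify $\mathbb R^2$ with $\mathbb C$, so that $u^\perp=iu$.

**Corollary 1.4 (Convergence).** *Fix $\beta$, and let $\delta_n\to0$ and $\delta_n^2/\varepsilon_n\to\sigma\in[0,\infty)$. Let $U_{0,n}$ satisfy (1.3) and converge to $U_0$ in $H^s$, with $s>2$. For some $T>0$ and all $s'<s$, the pair $(\eta_n,e^{it/\varepsilon_n}u_n)$ converges in $C([-T,T];H^{s'}_{\rm loc})$ to the solution of*
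$$\partial_t\eta+\sigma\beta X\cdot\nabla\eta=0,\qquad \partial_tv=\tfrac{i\sigma}2\Delta(h_bv),\qquad(\eta,v)|_{t=0}=U_0 .$$

When $\mu$ is unbounded, uniform control survives in Lipschitz norm for well-prepared data.

**Theorem 1.5 (Well-prepared data).** *Let $s>2$ and $C_0>0$. Let $\phi\in H^\infty$ satisfy $\nabla\phi=g\nabla b$ with $g\in C_b^\infty$, and set $\bar U=\max(1,\delta)^{-1}(\phi,\delta\nabla^\perp\phi)$. There exist $T,C>0$, independent of $(\varepsilon,\delta,\beta)$, with the following property. If $\ell\le1$, and if $U_0$ satisfies (1.3) and $|U_0-\bar U|_{s,\ell}\le C_0\ell^2$, then the solution exists on $[-T,T]$ and*
$$|U(t)|_{W^{1,\infty}}\le C,\qquad |U(t)-\bar U|_{H^r}\le C\ell^{2-r}\quad(0\le r\le s).$$

**Remark 1.6 (Admissible data).** For $\beta=1$ the theorem covers all data $U_0=\bar U+O(\varepsilon)$ in $H^s$, uniformly in $\delta\ge\varepsilon$. One may take $\phi=F(b)$ for any smooth $F$ with $F(0)=0$.

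If $b$ is a Morse function on $\mathbb T^2$, every smooth $\phi\in\mathcal K$ is admissible. Indeed, near a critical point $y=\nabla b$ is a system of coordinates and $y_2\partial_1\phi=y_1\partial_2\phi$. Hence $g=\partial_1\phi/y_1$ is smooth by Hadamard's lemma.

The data in Theorem 1.2 oscillate. Our last result concerns fixed profiles, under the following hypothesis.

**(S)** Some connected component $\Gamma$ of a level set of $b$ is compact and contains exactly one critical point, which is a non-degenerate saddle.

On $\mathbb T^2$ this holds for all Morse functions with distinct critical values, hence for an open and dense set of bottoms.

**Theorem 1.7 (Vortex sheets).** *Assume (S) and fix $\delta,\beta$. There is a non-zero continuous linear form $\mathfrak j$ on $H^1$ such that the following holds for every $U_0\in H^\infty$ with $\mathfrak j(U_0)\ne0$.*

1. *The velocity of $\Pi U_0$ has the tangential jump $\delta\,\mathfrak j(U_0)X$ across a loop of $\Gamma$.*
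2. *Let $\varepsilon\ll t_\varepsilon\ll\sqrt\varepsilon$. For small $\varepsilon$, the solution $U^\varepsilon$ with datum $U_0$ exists on $[0,t_\varepsilon]$, and*
$$\frac1{t_\varepsilon}\int_0^{t_\varepsilon}U^\varepsilon\,dt\to\Pi U_0\ \text{ in }L^2,\qquad \sup_{[0,t_\varepsilon]}|u^\varepsilon|_{H^{1/2}}\to\infty .$$
*The same divergence holds in every Hölder norm.*
3. *Let $N\ge2$ and $T>0$. For small $\varepsilon$, the solution with datum $\varepsilon^NU_0$ exists on $[0,T]$. Its norm in $L^\infty(0,T;H^s)$ tends to infinity for every $s>4N$.*

In the third statement, the first $N$ time derivatives are initially bounded in every Sobolev space. Thus no finite order of preparation restores all Sobolev estimates.

**Remark 1.8 (What remains open).** For ill-prepared data of order one and $\mu\to\infty$, Theorem 1.1 with $\lambda=\sqrt\ell$ gives a lifespan of order at least $\ell$. We do not decide whether this lifespan is bounded below. Theorem 1.7 shows that such a bound cannot rest on a uniform Lipschitz estimate.

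### 1.4 Discussion

**Constant-coefficient stiff terms.** The classical theory [11, 14] and the three-scale theories [4, 9] use that derivatives commute with the stiff operator. In [9], a small spatial scale of size $\delta$ is attributed to the variable symmetrizer and is measured with weighted norms. We borrow the use of such norms. The scale $\ell$ has a different origin: it is produced by the term deleted in the small-slope model of [9], which also destroys the spectral separation used there.

**Variable-coefficient stiff terms.** Replacing derivatives by an elliptic operator that commutes with the stiff one is the method of Dutrifoy, Majda and Schochet [10]. Schochet [18] gives general sufficient conditions for uniform well-posedness. Cheng and Schochet [5, 6] apply the method to shallow water of constant depth on rotating surfaces, including the sphere. Together with [2], these are the closest positive results. Here the commutator does not vanish. We compute it and show that it governs the actual growth of solutions. For viscous incompressible flow over topography, Chemin, Fanelli and Gallagher [3] prove convergence of weak solutions with well-prepared data.

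**Rossby waves and singular limits.** Rossby rays are studied semiclassically by Cheverry, Gallagher, Paul and Saint-Raymond [7]. Colin de Verdière and Saint-Raymond [8] derive a transfer to small scales from ray dynamics for internal waves. Our wave packets are Gaussian beams [16]. The Schrödinger equation in Corollary 1.4 is of the type derived by Young and Ben Jelloul [19].

Discontinuities of the velocity along separatrices appear in formal models of steady, forced ocean circulation [13]. The reduction to one equation on each family of closed level curves is familiar from Freidlin–Wentzell averaging [12]. Theorem 1.7 obtains such discontinuities from the inviscid initial-value problem.

### 1.5 Small-scale development mechanism

This paragraph is heuristic. The slow waves of $\frac1\varepsilon\mathscr L$ are topographic Rossby waves, with local frequency
$$\frac1{\ell^2}\,\frac{X(x)\cdot\xi}{\delta^{-2}+h_b(x)|\xi|^2}.$$
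Along a ray, a wavelength $\lambda$ changes at the relative rate $\min(\lambda,\delta)^2/\ell^2$. This is the rate in Theorem 1.1, and its maximum over $\lambda\le1$ is $\mu$.

The rate drops to one at $\lambda=\ell$. A perturbation of size $\ell^2$ in $L^2$ at that scale is bounded in $W^{1,\infty}$, which explains Theorem 1.5.

Finally, a short wave drifting across closed isobaths has a wavelength proportional to the square root of their period under the flow of $X$. On $\mathbb R^2$ and $\mathbb T^2$ these periods are always unbounded, for a topological reason. This is why Theorem 1.2 has no exceptional bottom.

## 2. Almost commuting operators

We call a differential operator *admissible* if it equals $-h_b\Delta\,\mathrm{Id}$ plus terms of order at most one, with coefficients bounded in $C_b^\infty$ uniformly in the parameters.

**Lemma 2.1.** *There is an admissible operator $\mathscr A$ and, for $\delta\le1$, an admissible operator $\tilde{\mathscr A}$, such that for all $r\in\mathbb N$*
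$$|[\mathscr L,\mathscr A]Z|_{H^r}\lesssim\beta|Z|_{H^r},\qquad |[\mathscr L,\tilde{\mathscr A}]Z|_{H^r}\lesssim\beta\delta^2|Z|_{H^{r+2}} .$$

*Proof.* Write $\mathscr L=\delta\mathscr G+\mathscr J$, where $\mathscr G(\eta,u)=(\nabla\cdot(h_bu),\nabla\eta)$ and $\mathscr J(\eta,u)=(0,u^\perp)$. With $\omega=\nabla^\perp\cdot u$, define
$$\mathscr A(\eta,u)=-\mathscr G^2(\eta,u)-\big(0,\ h_b^{-1}\nabla^\perp(h_b^2\omega)\big).$$
The last operator gives zero when composed with $\mathscr G$ on either side. Hence $[\mathscr G,\mathscr A]=0$.

The operator $\mathscr A$ is block diagonal. We use the identities
$$\Delta u=\nabla\nabla\cdot u+\nabla^\perp\omega,\qquad\nabla(u\cdot\nabla h_b)=(\nabla h_b\cdot\nabla)u+(\nabla^2h_b)u-\omega\nabla^\perp h_b .$$
They show that its velocity block is
$$-h_b\Delta u-(\nabla h_b\cdot\nabla)u-\big((\nabla\cdot u)\nabla h_b+\omega\nabla^\perp h_b\big)+\beta(\nabla^2b)u .$$
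Replacing $u$ by $u^\perp$ replaces $(\nabla\cdot u,\omega)$ by $(-\omega,\nabla\cdot u)$. So the first three terms commute with $u\mapsto u^\perp$. With $\mathsf S(\eta,u)=(0,(\nabla^2b)u)$, this means that $[\mathscr J,\mathscr A-\beta\mathsf S]=0$. Therefore
$$[\mathscr L,\mathscr A]=\beta[\mathscr J,\mathsf S],$$
which has order zero.

Next put $\mathscr N=[\mathscr G,\mathsf S]$, so that $[\mathscr L,\mathscr A-\beta\mathsf S]=-\beta\delta\mathscr N$. The operator $\mathscr N$ has order one and is block off-diagonal. Hence $\mathscr J\mathscr N\mathscr J=0$ and $\mathscr J^2\mathscr N+\mathscr N\mathscr J^2=-\mathscr N$, which gives $[\mathscr J,[\mathscr J,\mathscr N]]=-\mathscr N$. We set
$$\tilde{\mathscr A}=\mathscr A-\beta\mathsf S-\beta\delta[\mathscr J,\mathscr N].$$
Then $[\mathscr L,\tilde{\mathscr A}]=-\beta\delta^2[\mathscr G,[\mathscr J,\mathscr N]]$, which has order two. ∎

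## 3. Stability

Let $U^a\in H^{s+1}$ be a time-independent approximate solution. We denote its residual and the rate appearing in Theorem 1.1 by
$$F=\tfrac1\varepsilon\mathscr LU^a+\mathscr B(U^a)U^a,\qquad \mu_\lambda=\min(\lambda,\delta)^2/\ell^2 .$$

**Proposition 3.1 (Stability).** *Let $s>2$ and $\lambda\in(0,1]$. Let $U\in C([0,T];H^s)$ solve (1.1) and satisfy (1.3), and put $V=U-U^a$. Assume that*
$$T\Big(\mu_\lambda+|U^a|_{H^{s+1}}+\sup_{[0,T]}|V|_{W^{1,\infty}}\Big)\le1.\tag{3.1}$$
*Then $|V(t)|_{s,\lambda}\le C\big(|V(0)|_{s,\lambda}+T|F|_{H^s}\big)$ on $[0,T]$, with $C$ depending only on $s,h_\star,b$.*

*Proof.* Write $\mathscr B(U)=\sum_j\mathsf B_j(U)\partial_j$, and let $\mathscr T=\sum_jT_{\mathsf B_j(U)}\partial_j$ be its paradifferential version (Appendix A). Consider the linear equation
$$\partial_tZ+\tfrac1\varepsilon\mathscr LZ+\mathscr TZ=R.\tag{3.2}$$
For fixed parameters it has the Lipschitz symmetrizer $\operatorname{diag}(1,h,h)$. It is therefore well posed in every Sobolev space, and $L^2$ solutions obey the energy estimate [15, Ch. 7]. We must show that the bounds are uniform.

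*Energy estimate.* Put $Z=(\zeta,v)$ and $(R_1,R_2)=R+(\mathscr B(U)-\mathscr T)Z$. Equation (3.2) becomes
$$(\partial_t+u\cdot\nabla)\zeta+\tfrac\delta\varepsilon\nabla\cdot(hv)=v\cdot\nabla\eta+R_1,\qquad(\partial_t+u\cdot\nabla)v+\tfrac\delta\varepsilon\nabla\zeta+\tfrac1\varepsilon v^\perp=R_2 .$$
We test against $(\zeta,hv)$ and use $\partial_th+\nabla\cdot(hu)=0$. All stiff terms cancel:
$$\frac12\frac d{dt}\int\zeta^2+h|v|^2=\int\tfrac12\zeta^2\nabla\cdot u+\zeta\,v\cdot\nabla\eta+\zeta R_1+hv\cdot R_2 .$$
By (A.1), (3.1) and Grönwall's lemma,
$$|Z(t)|_{L^2}\lesssim|Z(t')|_{L^2}+\int_{t'}^t|R|_{L^2},\qquad0\le t'\le t\le T.\tag{3.3}$$

*Higher derivatives.* Let $R=0$ and let $k\ge s$ be an even integer. Set $\mathscr Q=\mathscr A^{k/2}$ if $\lambda\le\delta$, and $\mathscr Q=\tilde{\mathscr A}^{k/2}$ otherwise. By ellipticity, $|Z|_{k,\lambda}$ is uniformly equivalent to $|Z|_{L^2}+\lambda^k|\mathscr QZ|_{L^2}$.

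The function $\mathscr QZ$ solves (3.2) with source $\frac1\varepsilon[\mathscr L,\mathscr Q]Z+[\mathscr T,\mathscr Q]Z$. By Lemma 2.1, the $L^2$ norm of the first term is $O(\ell^{-2}|Z|_{H^{k-2}})$ when $\lambda\le\delta$, and $O(\ell^{-2}\delta^2|Z|_{H^k})$ otherwise. With (1.2) and (A.3), both cases give
$$\lambda^k\big|\tfrac1\varepsilon[\mathscr L,\mathscr Q]Z+[\mathscr T,\mathscr Q]Z\big|_{L^2}\lesssim\big(\mu_\lambda+|U|_{W^{1,\infty}}\big)|Z|_{k,\lambda}.$$
By (3.1), (3.3) and Grönwall's lemma, the propagator of (3.2) is uniformly bounded for $|\cdot|_{k,\lambda}$.

The norm $|Z|_{r,\lambda}$ is uniformly equivalent to $|(1-\lambda^2\Delta)^{r/2}Z|_{L^2}$. Interpolating between $r=0$ and $r=k$, we find that the propagator is uniformly bounded for $|\cdot|_{s,\lambda}$.

*Conclusion.* The difference $V$ solves (3.2) with
$$R=(\mathscr T-\mathscr B(U))V-\mathscr B(V)U^a-F.$$
We use (A.1) in $L^2$. In $H^s$ we use (A.2), the algebra property and the embedding $H^s\subset W^{1,\infty}$. This gives
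$$|R|_{s,\lambda}\lesssim\big(|U^a|_{H^{s+1}}+|V|_{W^{1,\infty}}\big)|V|_{s,\lambda}+|F|_{H^s}.$$
Duhamel's formula and Grönwall's lemma complete the proof. ∎

## 4. Large-time well-posedness; proof of Theorems 1.1 and 1.5

**Proposition 4.1.** *There exist $c,C>0$, depending only on $s,h_\star,b$, with the following property. Suppose that $U_0\in H^s$ satisfies (1.3) and that, for some $m,T>0$,*
$$|U_0-U^a|_{s,\lambda}+T|F|_{H^s}\le m,\qquad T\big(\mu_\lambda+|U^a|_{H^{s+1}}+\lambda^{-2}m\big)\le c .$$
*Then the solution exists on $[-T,T]$ and $|U(t)-U^a|_{s,\lambda}\le Cm$.*

*Proof.* For fixed parameters there is a unique local $H^s$ solution. It continues as long as its Lipschitz norm is bounded and $h$ is bounded below [1, Ch. 10].

Let $C_1\ge1$ be the constant of Proposition 3.1 for $h_\star/3$. Consider an interval $[0,T']\subset[0,T]$ on which (1.3) holds with $h_\star/3$ and $|V|_{s,\lambda}\le2C_1m$. By (1.2), $|V|_{W^{1,\infty}}\lesssim\lambda^{-2}m$ there. For small $c$, condition (3.1) follows, and so does $\int_0^{T'}|\nabla\cdot u|_{L^\infty}\le\log2$.

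Proposition 3.1 then gives $|V|_{s,\lambda}\le C_1m$. Since $(\partial_t+u\cdot\nabla)h=-h\nabla\cdot u$, condition (1.3) holds with $h_\star/2$. Both bounds have improved, and a continuity argument concludes. Negative times are treated in the same way. ∎

Theorem 1.1 is the case $U^a=0$.

*Proof of Theorem 1.5.* We construct a corrector to $\bar U=(\bar\eta,\bar u)$. Taking the curl of $\nabla\phi=g\nabla b$ gives $X\cdot\nabla g=0$. Thus $\bar u=\gamma X$, where $\gamma=\min(1,\delta)g$ satisfies $X\cdot\nabla\gamma=0$. With $\bar\omega=\nabla^\perp\cdot\bar u$,
$$\mathscr L\bar U=0,\qquad\mathscr B(\bar U)\bar U=\big(0,\ \bar\omega\bar u^\perp+\tfrac12\nabla|\bar u|^2\big).$$
Put $B=h_b\gamma\bar\omega$ and
$$W=\ell^2\Big(\delta^{-1}\big(B-\tfrac\beta2|\bar u|^2\big),\ \nabla^\perp B-\beta\bar\omega\bar u\Big).$$
The first component of $\mathscr LW$ vanishes, because
$$\nabla\cdot(h_b\nabla^\perp B)=\beta X\cdot\nabla B=\beta\nabla\cdot(h_b\bar\omega\bar u).$$
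The second component equals $-\varepsilon(\bar\omega\bar u^\perp+\frac12\nabla|\bar u|^2)$. Hence $\frac1\varepsilon\mathscr LW+\mathscr B(\bar U)\bar U=0$.

Both $B$ and $|\bar u|^2$ are $O(\min(1,\delta)^2)$, so $W=O(\ell^2)$ in every Sobolev space. Therefore $U^a=\bar U+W$ is bounded in $H^{s+1}$, and its residual
$$F=\mathscr B(\bar U)W+\mathscr B(W)U^a$$
is $O(\ell^2)$ in $H^s$. We apply Proposition 4.1 with $\lambda=\ell$ and $m$ a fixed multiple of $\ell^2$, noting that $\mu_\ell\le1$. The stated bounds follow from (1.2). ∎

*Proof of Corollary 1.4.* Since $\mu_n$ is bounded, the solutions are bounded in $H^s$ on a fixed interval. We drop the index $n$ and set
$$f=\eta+\delta\nabla\cdot(h_bu^\perp),\qquad w=u-\delta\nabla^\perp\eta.\tag{4.1}$$
Up to terms that are $O(\delta)$ in $H^{s-2}$, system (1.1) gives
$$\partial_tf+\tfrac{\beta\delta^2}\varepsilon X\cdot\nabla\eta=-\nabla\cdot(\eta u),\qquad\partial_tw+\tfrac i\varepsilon w=\tfrac{\delta^2}\varepsilon\nabla^\perp\nabla\cdot(h_bu)-(u\cdot\nabla)u.\tag{4.2}$$
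So $(f,e^{it/\varepsilon}w)$ has a bounded time derivative in $H^{s-2}$. It differs from $(\eta,e^{it/\varepsilon}u)$ by $O(\delta)$ in $H^{s-1}$. By Ascoli's theorem and interpolation, a subsequence of the latter converges in $C([-T,T];H^{s'}_{\rm loc})$.

In complex notation,
$$\nabla^\perp\nabla\cdot(h_bu)=\tfrac i2\Delta(h_bu)+\tfrac i2(\partial_1+i\partial_2)^2(h_b\bar u).$$
Multiply the second equation of (4.2) by $e^{it/\varepsilon}$. The last term above, and each nonlinear term in (4.2), then becomes a sum of strongly convergent factors multiplied by $e^{\pm it/\varepsilon}$ or $e^{2it/\varepsilon}$. These terms tend to zero in distributions, which yields the limit system. That system is linear and conserves $\int\eta^2$ and $\int h_b|v|^2$. Its solution is therefore unique, and the whole sequence converges. ∎

## 5. Norm inflation; proof of Theorem 1.2

In this section $b$ is non-constant. For a family of periodic orbits $\gamma_z\subset\{b=z\}$ of $X$, we write
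$$P(z)=\oint_{\gamma_z}\frac{ds}{|\nabla b|},\qquad\alpha(z)=\oint_{\gamma_z}|\nabla b|\,ds.\tag{5.1}$$
Thus $P$ is the period, and $\alpha/P$ is the time average of $|\nabla b|^2$ along the orbit.

### 5.1 Rays

**Lemma 5.1.** *There is a smooth family $(\gamma_z)_{z\in I}$ of non-stationary periodic orbits, with $I$ an open interval, on which $P$ is unbounded.*

*Proof.* By Sard's theorem, $b$ takes a non-zero regular value. The corresponding level set is compact, so its components are periodic orbits. Moving one of them by the flow of $\nabla b/|\nabla b|^2$ gives a family defined on a maximal open interval $I$, which is bounded. Suppose that $P$ is bounded.

We claim that $\max_{\gamma_z}|\nabla b|\to0$ at both ends of $I$. Otherwise there are points $x_n\in\gamma_{z_n}$, with $z_n$ tending to an endpoint, at which $|\nabla b|$ is bounded below. Since $\nabla b$ vanishes at infinity, they accumulate at a regular point. This point is periodic because $P$ is bounded. Its orbit has a neighbourhood foliated by periodic orbits, which contradicts the maximality of $I$.

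The length of $\gamma_z$ is at most $P(z)\max_{\gamma_z}|\nabla b|$, so it tends to zero at both ends. This is impossible if the curves are non-contractible in $\mathbb T^2$. Otherwise they lift to a nested family of Jordan curves in the plane. The enclosed area then increases towards one end of $I$, which is again a contradiction. ∎

We call *rays* the solutions of $\dot x=\partial_\xi p$, $\dot\xi=-\partial_xp$ with $\xi\ne0$, where
$$p_{\beta,\rho}(x,\xi)=\frac{X(x)\cdot\xi}{\rho^2+h_b(x)\,\xi\cdot\xi}.$$

**Lemma 5.2.** *For every $\beta\in[0,1]$ and $K>1$, there is a ray of $p_{\beta,0}$, defined on an interval $[0,\Theta]$, such that $|\xi(0)|=1$ and $|\xi(\Theta)|>4K$.*

*Proof.* By homogeneity, it suffices to make $|\xi(\Theta)|/|\xi(0)|$ large. On the annulus given by Lemma 5.1, choose an angle $\varphi\in\mathbb R/\mathbb Z$ such that $X\cdot\nabla\varphi=|\nabla b|^2/\alpha(b)$. Use $z=b$ and $\varphi$ as coordinates, and define dual variables by $\xi=r\nabla b+m\nabla\varphi$. With $\nu(z)=\big((1-\beta z)\alpha(z)\big)^{-1}$,
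$$p_{\beta,0}=m\,\nu(z)r^{-2}+m^2\tilde p(z,\varphi,r,m),$$
where $\tilde p$ is smooth for $r>0$. The choice of angle has removed $\varphi$ from the leading term. Consequently
$$\dot z=-2m\nu r^{-3}+O(m^2),\qquad\dot r=-m\nu'r^{-2}+O(m^2),\qquad\dot m=O(m^2),\qquad\dot\varphi=\nu r^{-2}+O(m).$$

Fix $z_1\ne z_2$ in $I$. For $i=1,2$, choose $x_i\in\gamma_{z_i}$ with $|\nabla b(x_i)|^2=\alpha(z_i)/P(z_i)$. Start a ray above $x_1$ with $r=\nu(z_1)^{1/2}$ and $m=m_0$, where $m_0$ is small and has the sign of $z_1-z_2$. With $z$ as independent variable,
$$\frac{dr}{dz}=\frac{\nu'}{2\nu}r+O(m),\qquad\frac{dm}{dz}=O(m).$$
For small $m_0$, the ray therefore reaches the level $z_2$. Along the way $m$ stays comparable to $m_0$, and $r=\nu(z)^{1/2}+O(m_0)$.

Let $m_0\to0$. Along a subsequence, the arrival points converge to a point of the periodic ray $\{z=z_2,\ r=\nu(z_2)^{1/2},\ m=0\}$, which passes above $x_2$. By continuous dependence, we obtain rays whose initial and final values of $|\xi|^2$ tend to
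$$\nu(z_i)|\nabla b(x_i)|^2=\frac1{(1-\beta z_i)P(z_i)},\qquad i=1,2 .$$
Lemma 5.1 allows us to take $P(z_1)/P(z_2)$ as large as we wish. ∎

### 5.2 Linear amplification

**Proposition 5.3.** *Let $\Theta$ be given by Lemma 5.2 for $\beta_*\in[0,1]$ and $K>1$. Suppose that $\beta_n\to\beta_*$, $\kappa_n\to0$ and $\rho_n=\kappa_n/\delta_n\to0$. For large $n$ there are real-valued $Z_n\in C_c^\infty$ such that*
$$|Z_n|_{s,\kappa_n}\le C_*,\qquad\Big|\mathbf 1_{|D|\ge K/\kappa_n}\exp\Big(-\frac{\Theta}{\beta_n\kappa_n^2}\mathscr L\Big)Z_n\Big|_{L^2}\ge\frac1{C_*}.$$
*The constant $C_*$ depends only on $b$ and $s$.*

*Proof.* We drop the index $n$. Implicit constants may depend on the ray, but not on $n$. Let $(x(\theta),\xi(\theta))$ be the ray of $p=p_{\beta,\rho}$ with the initial point given by Lemma 5.2. For large $n$ it exists on $[0,\Theta]$, stays in a fixed compact subset of $\{\xi\ne0\}$, and satisfies $|\xi(\Theta)|>4K$.

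*Step 1: a scalar beam.* Consider the operator
$$\mathscr R=\big(\rho^2h_b^{-2}-\kappa^2\nabla\cdot h_b^{-1}\nabla\big)\kappa\partial_\theta+h_b^{-2}\kappa X\cdot\nabla .$$
With $y=x-x(\theta)$, set $S=S_0(\theta)+\xi(\theta)\cdot y+\frac12\mathsf M(\theta)y\cdot y$. Here $S_0(0)=0$, $\dot S_0=\xi\cdot\dot x-p$, and
$$\dot{\mathsf M}+p_{xx}+p_{x\xi}\mathsf M+\mathsf Mp_{\xi x}+\mathsf Mp_{\xi\xi}\mathsf M=0,\qquad\mathsf M(0)=i\,\mathrm{Id}.$$
For a real Hamiltonian, this Riccati equation has a symmetric solution along the whole ray, with $\operatorname{Im}\mathsf M$ positive definite [16]. These choices give $\partial_\theta S+p(x,\nabla S)=O(|y|^3)$.

Put $\mathsf m=h_b^{-2}(\rho^2+h_b\nabla S\cdot\nabla S)$. For an amplitude $a=a(\theta)$,
$$e^{-iS/\kappa}\mathscr R(ae^{iS/\kappa})=i\mathsf m\big(\partial_\theta S+p(x,\nabla S)\big)a+\kappa(\mathsf m\dot a+\mathsf c\,a)+O(\kappa^2),$$
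where $\mathsf c(\theta,x)$ is smooth. We choose $a$ with $a(0)=1$ so that the term of order $\kappa$ vanishes at $y=0$.

Let $\vartheta(y)$ be a cutoff equal to one near $0$, with support so small that $|\operatorname{Re}\nabla S-\xi|\le|\xi|/2$ on it. Define
$$\psi=\kappa^{-1/2}\vartheta(y)a(\theta)e^{iS/\kappa}.$$
Gaussian decay gives $|\psi|_{L^2}\lesssim1$ and $|\mathscr R\psi|_{L^2}\lesssim\kappa^{3/2}$.

Consider any function $f=\kappa^{-1/2}\mathsf ae^{iS/\kappa}$, with $\mathsf a$ bounded in $C^\infty$ and supported in the support of the cutoff. Integration by parts shows that its Fourier transform is $O(\kappa^\infty)$ at frequencies below $|\xi(\theta)|/(4\kappa)$. In particular,
$$|f|_{H^{-j}}\lesssim\kappa^j|f|_{L^2}+O(\kappa^\infty).\tag{5.2}$$

*Step 2: the vector beam.* Put $\Psi=h_b^{-1}(\rho\psi,\kappa\nabla^\perp\psi)$. Direct computation gives
$$\mathscr L\Psi=(0,\ \beta\kappa h_b^{-2}\psi\nabla b),\qquad\partial_\theta\Psi+\frac1{\beta\kappa^2}\mathscr L\Psi=\frac R\kappa,$$
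where
$$R_1=\rho h_b^{-1}\kappa\partial_\theta\psi,\qquad R_2=h_b^{-1}\kappa^2\nabla^\perp\partial_\theta\psi+h_b^{-2}\psi\nabla b .$$
The residual $R$ is of order one, but it is close to the range of $\mathscr L$. To see this, note that
$$\kappa\nabla^\perp\cdot R_2=\rho h_b^{-1}R_1-\mathscr R\psi .$$
With $G=(1-\Delta)^{-1}$, define
$$\pi=-G\nabla\cdot R_2,\qquad\chi=-G(R_1/h_b),\qquad e=GR_2+\kappa^{-1}\nabla^\perp G\mathscr R\psi .$$
Then $R_1=h_b(\Delta-1)\chi$ and $R_2=\nabla\pi+\delta^{-1}\nabla^\perp\chi+e$. By (5.2),
$$|\pi|_{L^2}\lesssim\kappa,\qquad|\chi|_{H^1}\lesssim\rho\kappa,\qquad|e|_{L^2}\lesssim\kappa^{3/2}.$$
For $Z=(\zeta,v)\in H^1$, integration by parts yields
$$\langle Z,R\rangle=-\delta^{-1}\langle\mathscr LZ,(\pi,\nabla\chi)\rangle-\int\zeta(\nabla h_b\cdot\nabla\bar\chi+h_b\bar\chi)+\int h_b\,v\cdot\bar e .$$
Hence
$$|\langle Z,R\rangle|\lesssim\rho|\mathscr LZ|_{L^2}+\kappa(\rho+\kappa^{1/2})|Z|_{L^2}.\tag{5.3}$$

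*Step 3: comparison with the exact flow.* Let $Z(\theta)=\Psi(\theta)-\exp(-\frac\theta{\beta\kappa^2}\mathscr L)\Psi(0)$. The group is unitary and commutes with $\mathscr L$, so $|Z|_{L^2}\lesssim1$ and $|\mathscr LZ|_{L^2}\lesssim\kappa$. By (5.3),
$$\frac d{d\theta}\langle Z,Z\rangle=\frac2\kappa\operatorname{Re}\langle Z,R\rangle=O(\rho+\kappa^{1/2}).$$
Thus $Z(\Theta)\to0$ in $L^2$. By Step 1, the exact solution at time $\Theta$ has only $o(1)$ of its norm at frequencies below $K/\kappa$.

Finally, $\psi(0)$ is an explicit Gaussian packet with $|\xi(0)|=1$, and the effect of the cutoff is exponentially small. So, for large $n$, $|\Psi(0)|_{s,\kappa}$ is bounded above and $|\Psi(0)|_{L^2}$ is bounded below, by constants depending only on $b$ and $s$. Either the real or the imaginary part of $\Psi(0)$ has the required properties. ∎

### 5.3 Completion of the proof

Fix $K>1$. Suppose first that $\beta_n\to\beta_*$, and take $\Theta$ as above. Put $\kappa_n=\ell_n(\Theta/T_n)^{1/2}$. Then
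$$\frac{\kappa_n^2}{\min(1,\delta_n)^2}=\frac\Theta{\mu_nT_n}\to0,\qquad\frac{T_n}{\varepsilon_n}=\frac\Theta{\beta_n\kappa_n^2},$$
so Proposition 5.3 applies. Choose $U_{0,n}=K^{-1}\kappa_n^sZ_n$. We have $|U_{0,n}|_{H^s}\le C_*/K$. For large $n$, condition (1.3) holds with $h_\star$ depending only on $b$.

Apply Theorem 1.1 with $\lambda^2=c\,\ell_n^2/(2T_n)$, a fixed multiple of $\kappa_n^2$. Since
$$\lambda^{-2}|U_{0,n}|_{s,\lambda}\lesssim\kappa_n^{s-2}\to0,$$
the solution exists on $[0,T_n]$ for large $n$. It satisfies $|U_n|_{L^2}\lesssim\kappa_n^s$ and $|U_n|_{W^{1,\infty}}\lesssim\kappa_n^{s-2}$. Duhamel's formula gives
$$|U(t)-e^{-t\mathscr L/\varepsilon}U(0)|_{L^2}\lesssim\int_0^t|U|_{W^{1,\infty}}|U|_{L^2},\tag{5.4}$$
and here the right-hand side is $o(\kappa_n^s)$. Therefore $|U_n(T_n)|_{H^s}\ge K^{s-1}/(2C_*)$ for large $n$.

Every subsequence of $(\beta_n)$ has a convergent subsequence, and $C_*$ does not depend on the limit. Data satisfying these two bounds thus exist for all large $n$, without assuming that $\beta_n$ converges. Letting $K$ tend to infinity slowly enough with $n$ proves Theorem 1.2. ∎

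## 6. The case of a bottom with a saddle; proof of Theorem 1.7

We fix $\delta,\beta$ and assume (S), with $b=z_0$ on $\Gamma$. Then $\Gamma$ is a figure eight with loops $\Gamma_1$ and $\Gamma_2$. It is bordered by three annuli of periodic orbits. The annuli $\mathcal C_1$ and $\mathcal C_2$ run along $\Gamma_1$ and $\Gamma_2$, and $\mathcal C_0$ runs along the other side of both loops.

We take these annuli thin and set $I_i=b(\mathcal C_i)$, an interval with endpoint $z_0$. Define $P_i$ and $\alpha_i$ by (5.1). The divergence theorem and the Morse lemma give
$$|\alpha_i'(z)|\lesssim P_i(z)\lesssim1+\big|\log|z-z_0|\big|,\tag{6.1}$$
and $\alpha_i$ has a positive limit at $z_0$.

### 6.1 The geostrophic projection

Write $\Pi U_0=(\bar\eta,\bar u)$. Since $\bar\eta\in\mathcal K$, on $\mathcal C_i$ we have $\bar\eta=F_i(b)$ and $\bar u=\delta F_i'(b)X$ for some function $F_i$.

**Lemma 6.1.** *If $U_0\in H^1$, then $F_i\in C^1(\overline{I_i})$. The linear form $\mathfrak j(U_0)=F_1'(z_0)-F_0'(z_0)$ is continuous on $H^1$ and is not zero.*

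*Proof.* Put $f_0=\eta_0+\delta\nabla\cdot(h_bu_0^\perp)$. The definition of $\Pi$ reads
$$\int\bar\eta\phi+\delta^2h_b\nabla\bar\eta\cdot\nabla\phi=\int f_0\phi\qquad\text{for all }\phi\in\mathcal K.$$
In particular, $|\bar\eta|_{H^1}\lesssim|f_0|_{H^{-1}}$. Take for $\phi$ a function of $b$ compactly supported in $\mathcal C_i$. The coarea formula gives
$$-\delta^2\big((1-\beta z)\alpha_iF_i'\big)'=\oint(f_0-\bar\eta)\frac{ds}{|\nabla b|}\in L^1(I_i).$$
Hence $F_i'$ is continuous on $\overline{I_i}$.

Multiply this equation by a smooth function $\chi(z)$ that equals one near $z_0$ and vanishes near the other end of $I_i$. Integration by parts yields
$$\pm\delta^2(1-\beta z_0)\alpha_i(z_0)F_i'(z_0)=\int_{\mathcal C_i}(f_0-\bar\eta)\chi(b)-\delta^2h_b\nabla\bar\eta\cdot\nabla\chi(b).$$
Consequently there are non-zero constants $a_0,a_1$ such that
$$\mathfrak j(U_0)=\int gf_0+O(|f_0|_{H^{-1}}),\qquad g=\chi(b)\big(a_0\mathbf 1_{\mathcal C_0}+a_1\mathbf 1_{\mathcal C_1}\big).$$
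This proves continuity.

If $\mathfrak j$ were zero, taking $u_0=0$ would give $|\int g\eta_0|\lesssim|\eta_0|_{H^{-1}}$ for all smooth $\eta_0$. Then $g$ would belong to $H^1$. This is false, since $g$ jumps across $\Gamma_2$. ∎

### 6.2 Growth of the linear flow

Let $Z(\tau)=e^{-\tau\mathscr L}U_0$. By von Neumann's mean ergodic theorem,
$$\frac1\tau\int_0^\tau Z\to\Pi U_0\quad\text{in }L^2\text{ as }\tau\to\infty.\tag{6.2}$$

**Proposition 6.2.** *Let $U_0\in H^\infty$ with $\mathfrak j(U_0)\ne0$. For large $\tau$,*
$$\Lambda:=\sup_{[0,\tau]}|Z|_{H^1}\gtrsim\tau^{1/4}(\log\tau)^{-1/2}.$$

*Proof.* Let $(\zeta,v)$ be the average in (6.2). With $Z=(\eta,u)$ and $f$ as in (4.1), the linear equations give
$$u-\delta\nabla^\perp\eta=\partial_\tau u^\perp,\qquad\beta\delta^2X\cdot\nabla\eta=-\partial_\tau f .$$
Averaging in time, we obtain
$$|v-\delta\nabla^\perp\zeta|_{L^2}+|X\cdot\nabla\zeta|_{L^2}\lesssim\Lambda/\tau.\tag{6.3}$$

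Choose a smooth function $\vartheta$ supported in a small flow box around a regular point of $\Gamma_1$. Normalize it so that $\int_{\{b=z\}}\vartheta|\nabla b|\,ds=1$ for $z$ near $z_0$. The function
$$q(z)=\int_{\{b=z\}}\vartheta\,v\cdot X\,\frac{ds}{|\nabla b|}$$
has $H^1$ norm $O(\Lambda)$, so
$$|q(z)-q(z_0)|\lesssim\Lambda|z-z_0|^{1/2}.\tag{6.4}$$
We shall compare $q(z_0)$ with $\delta F_i'(z_0)$, for both $i=0$ and $i=1$.

For small $d$, let $\chi_d\in C_c^\infty(I_i)$ be non-negative, of integral one, and supported in $d\le|z-z_0|\le2d$. We also require $\chi_d\lesssim d^{-1}$ and $|\chi_d'|\lesssim d^{-2}$.

*Circulations.* Fix a small $d_1$, and let $\Phi$ be the compactly supported primitive of $\chi_d-\chi_{d_1}$. Then $|\Phi|\le1$ and $\Phi(b)\mathbf 1_{\mathcal C_i}\in\mathcal K$. Since $(\zeta,v)-\Pi U_0$ is orthogonal to $\operatorname{Ker}\mathscr L$,
$$\int_{\mathcal C_i}h_b\chi_d(b)(v-\bar u)\cdot X=\int_{\mathcal C_i}h_b\chi_{d_1}(b)(v-\bar u)\cdot X-\frac1\delta\int_{\mathcal C_i}(\zeta-\bar\eta)\Phi(b)=o(1).\tag{6.5}$$
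The last step follows from (6.2), and is uniform in $d$.

*Localization along the orbits.* On $\mathcal C_i$ put
$$Y=h_b\chi_d(b)\big(\alpha_i(b)\vartheta-1\big)\nabla b .$$
The flux of $Y$ through each orbit vanishes. Hence $\nabla\cdot Y$ has zero time average on each orbit. By (6.1), $|\nabla\cdot Y|\lesssim d^{-2}$, the support of $Y$ has area $O(d|\log d|)$, and the periods there are $O(|\log d|)$. Poincaré's inequality on each orbit gives
$$\Big|\int\nabla\zeta\cdot Y\Big|=\Big|\int\zeta\,\nabla\cdot Y\Big|\lesssim d^{-3/2}|\log d|^{3/2}\,|X\cdot\nabla\zeta|_{L^2}.$$
Take $d=\tau^{-1/2}\log\tau$. With (6.3) we obtain $|\int v\cdot Y^\perp|\lesssim\Lambda\tau^{-1/4}$.

Adding (6.5) and using the coarea formula, we find
$$\int(1-\beta z)\chi_d\,\alpha_i\,(q-\delta F_i')\,dz=o(1)+O(\Lambda\tau^{-1/4}).$$
By (6.4) and the continuity of $F_i'$, it follows that
$$|q(z_0)-\delta F_i'(z_0)|\le o(1)+C\Lambda d^{1/2},\qquad i=0,1.$$
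The two estimates together give $\delta|\mathfrak j(U_0)|\le o(1)+2C\Lambda d^{1/2}$, which is the claim. ∎

### 6.3 Completion of the proof

The first statement of Theorem 1.7 follows from Lemma 6.1.

For the second, apply Theorem 1.1 with $\lambda=\sqrt\ell$. On a time interval of order $\sqrt\varepsilon$, we have $|U^\varepsilon|_{L^2}\lesssim1$ and $|U^\varepsilon|_{W^{1,\infty}}\lesssim\varepsilon^{-1/2}$. By (5.4),
$$\sup_{t\le t_\varepsilon}|U^\varepsilon(t)-Z(t/\varepsilon)|_{L^2}\lesssim t_\varepsilon/\sqrt\varepsilon\to0 .$$
The averages therefore converge to $\Pi U_0$, by (6.2). A uniform bound in $H^{1/2}$ or in a Hölder space along a subsequence would pass to $\bar u$. This is incompatible with its jump across $\Gamma_1$.

For the third, apply Theorem 1.1 with $\lambda^2=c\ell^2/(2T)$. For small $\varepsilon$ the solution $U^\varepsilon$ exists on $[0,T]$, and by (1.2)
$$|U^\varepsilon|_{L^2}\lesssim\varepsilon^N,\qquad|U^\varepsilon|_{W^{1,\infty}}+|U^\varepsilon|_{H^2}\lesssim\varepsilon^{N-1}.$$
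Let $E(t)=\varepsilon^{-N}U^\varepsilon(t)-Z(t/\varepsilon)$. Since $N\ge2$, (5.4) gives $|E|_{L^2}\lesssim\varepsilon$. Lemma 2.1 gives $|Z(\tau)|_{H^2}\lesssim1+\tau$, so $|E|_{H^2}\lesssim\varepsilon^{-1}$. Hence $|E|_{H^1}\lesssim1$, and Proposition 6.2 yields
$$\sup_{[0,T]}|U^\varepsilon|_{H^1}\gtrsim\varepsilon^{N-1/4}|\log\varepsilon|^{-1/2}.$$
Interpolating $H^1$ between $L^2$ and $H^s$, we conclude that
$$\sup_{[0,T]}|U^\varepsilon|_{H^s}\gtrsim\varepsilon^{N-s/4}|\log\varepsilon|^{-s/2}.$$
This tends to infinity when $s>4N$. ∎

## Appendix A. Product and commutator estimates

Let $T_a$ denote Bony's paraproduct by a matrix-valued function $a$. It is bounded on every Sobolev space, with norm $O(|a|_{L^\infty})$, and it satisfies [15, Ch. 5]
$$|(a-T_a)\partial_jZ|_{L^2}\lesssim|a|_{W^{1,\infty}}|Z|_{L^2},\tag{A.1}$$
$$|(a-T_a)Z|_{H^s}\lesssim|a|_{H^s}|Z|_{L^\infty}\qquad(s>0).\tag{A.2}$$

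Let $\mathscr Q$ be a differential operator of order $k$, with $C_b^\infty$ coefficients and scalar principal part. Then
$$|[\mathscr Q,T_a\partial_j]Z|_{L^2}\lesssim|a|_{W^{1,\infty}}|Z|_{H^k}.\tag{A.3}$$
Indeed, the lower-order terms of $\mathscr Q$ require no cancellation. For the principal part, we use two facts: $[\partial_i,T_a]=T_{\partial_ia}$, and by (A.1) the commutator of $T_a\partial_j$ with a scalar function in $C_b^\infty$ is bounded on $L^2$.

## Appendix B. Notations

- We write $u^\perp=(-u_2,u_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $D=-i\nabla$.
- $H^\infty$ is the intersection of all Sobolev spaces $H^s(\mathbb D)$. The space $C_b^\infty$ consists of the smooth functions that are bounded together with all their derivatives.
- The notation $a\lesssim a'$ means $a\le Ca'$. The constant is independent of $\varepsilon,\delta,\beta,\lambda$, except in Section 6, where $\delta$ and $\beta$ are fixed.
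- $O(\kappa^\infty)$ means $O(\kappa^j)$ for every $j$.
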